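\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem*{tm*}{Theorem}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\om}{\omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\es}{\mathbb{E}}

\begin{document}
\title{A short proof that pseudo-comparisons in $L[x]$ can be long}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlutzenberg proved, under suitable hypotheses, that for a Turing cone of reals $x$, any $\OD^{L[x]}$ family of countable short-tree-iterable premice resembling $M_1$ which contains $M_1|\delta^{M_1}$ also contains one whose pseudo-comparison with $M_1$ takes $\om_1^{L[x]}$ stages. We give a simpler proof of the full theorem. We keep his forcing extension, and obtain both sides of the long comparison by evaluating a single name for an iteration tree at two mutually generic filters.
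\end{abstract}

\section{Introduction}

In many models of determinacy, $\HOD$ can be described through a direct limit of mice. For $L[x]$, with $x$ a real of high Turing degree, Woodin has conjectured a description in terms of $M_1$, the least iterable proper class mouse with a Woodin cardinal \cite[8.23]{lcfd}. He obtained one for the extension of $L[x]$ by the L\'evy collapse of its least inaccessible \cite{hod}, and Zhu \cite{zhu} has studied $\HOD^{L[x]}$ itself below $\om_2^{L[x]}$. Schlutzenberg \cite{long} showed that the direct limit method meets an obstruction in $L[x]$: comparing two countable premice can take uncountably many steps there. The purpose of this note is to simplify his proof.

\medskip

We first fix terminology, following \cite{long}, and list the background we use. Premice and iteration trees are as in \cite{fsit} and \cite{outline}. A \emph{pre-$M_1$-like} premouse is a $1$-small proper class premouse $N$ with a Woodin cardinal, written $\delta^N$. We regard a tree on $N$ as a set, consisting of $N|\delta^N$, the tree order and the extenders used. A normal tree $\Tt$ on $N$ of limit length, with common part $M(\Tt)$, is \emph{short} if $L[M(\Tt)]$ has a Q-structure for $M(\Tt)$, and \emph{maximal} otherwise. We call $N$ \emph{normally short-tree-iterable} if its short trees have cofinal wellfounded branches, and one-step normal extensions of its normal trees have wellfounded last models. The \emph{pseudo-comparison} of two such premice is their coiteration by least disagreement, stopped when it succeeds or when one of the trees becomes maximal.

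The following facts are all used in \cite{long} as well. For the first three see \cite[\S3]{hod} and \cite[\S\S3, 7.2]{outline}.

\begin{enumerate}
\item\label{f:short} A short tree has at most one cofinal wellfounded branch. If $N|\delta^N\in\HC^{L[x]}$, then $L[x]$ and $V$ agree on whether $N$ is normally short-tree-iterable.

\item\label{f:agree} Let $\Tt$ be maximal, $Q=L[M(\Tt)]$ and $\lambda=\lh(E^\Tt_\alpha)$. The extender sequences of $M^\Tt_\alpha$ and $Q$ agree below $\lambda$, and $\lambda$ is a cardinal of $Q$ which indexes no extender of $Q$. The extender $E^\Tt_\alpha$ is a subset of $Q|\lambda$ which collapses $\lambda$, so $E^\Tt_\alpha\notin Q$.

\item\label{f:gen} (Woodin) Suppose that $M_1^\#$ is fully iterable, $z\geq_T M_1^\#$ and $\delta=\om_1^{L[z]}$. There is a maximal tree $\Tt\in L[z]$ on $M_1$ of length $\delta$, with no maximal proper initial segment, such that $Q=L[M(\Tt)]$ is an iterate of $M_1$, $\delta^Q=\delta$, and $z$ is generic over $Q$ for its extender algebra $\BB$. In particular, $Q[z]=L[z]$.\footnote{Recall the reason. The iteration making $z$ generic can be followed in $L[z]$ until it ends or becomes maximal. Neither happens before stage $\delta$, since the resulting Woodin cardinal would be countable in $L[z]$ but regular in a generic extension containing $z$. If the tree were short at stage $\delta$, its branch would be in $L[z]$, contradicting the usual termination argument there.}

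\item\label{f:cc} (Hjorth \cite{hjorth}; see \cite[Lemma 3.4]{farah}) For $Q$, $\delta$, $\BB$ as in (\ref{f:gen}), the finite support product $\PP$ of $\om$ copies of $\BB$ is $\delta$-cc in $Q$. We recall the short proof at the end of the note.
\end{enumerate}

We also use Solovay's lemma on products \cite{solovay}: if $H\times K$ is generic over $Q$, then any subset of $Q$ lying in both $Q[H]$ and $Q[K]$ lies in $Q$.

\medskip

A direct limit analysis of $\HOD^{L[x]}$ would call for an $\OD^{L[x]}$ system $\Ff$ of short-tree-iterable premice, containing $M_1$, whose Woodin cardinals are countable in $L[x]$. One would like to make $\Ff$ directed by closing it under pseudo-comparison. The theorem below says that this is impossible. It does not concern Woodin's related question about pairs of genuine iterates of $M_1$, for which see \cite[\S9]{mantles}.

Our proof is a simplification of Schlutzenberg's, not a different construction. The model $Q[G]$, the use of the symmetry of $\PP$, and the plan of making the comparison retrace two trees with no extender in common are all his. He applies the symmetry to a statement about the generic real, saying that a fixed Turing program computes from it a premouse whose genericity iteration has a prescribed outcome. He then argues with names for $\BB\times\BB$ twice, first to separate the new premouse from $M_1$ and then to separate the extenders of the two genericity iterations.

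We apply the symmetry to a name for the tree itself. The second tree then belongs by definition to the extension by one coordinate, and we never need to know how it was built. This removes the coding by programs, the second genericity iteration, and the separate proof that the two premice differ. One appeal to Solovay's lemma does the remaining work. The argument is direct, and one model serves for all formulas and ordinal parameters.

\section{The comparison}

Given a real $x$, a formula $\varphi$ of set theory and an ordinal $\zeta$, write $A^x_{\varphi,\zeta}$ for the collection of those $R\in\HC^{L[x]}$ such that
\begin{enumerate}
\item[--] $L[x]\models\varphi(\zeta,R)$, and
\item[--] $R=N|\delta^N$, where $N=L[R]$ is pre-$M_1$-like and normally short-tree-iterable.
\end{enumerate}
By (\ref{f:short}), this collection is definable over $L[x]$ from $\zeta$ alone.

\begin{tm*}[Schlutzenberg \cite{long}]
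Suppose that Turing determinacy holds and that $M_1^\#$ exists and is fully iterable. Then all reals $x$ in some Turing cone have the following property. Whenever $\varphi$ is a formula, $\zeta$ is an ordinal and $M_1|\delta^{M_1}\in A^x_{\varphi,\zeta}$, some $R\in A^x_{\varphi,\zeta}$ is such that the pseudo-comparison of $M_1$ with $L[R]$ has length $\om_1^{L[x]}$.
\end{tm*}

\begin{proof}
The property depends only on $L[x]$. So by Turing determinacy it is enough, given $z\geq_T M_1^\#$, to find some $x\geq_T z$ which has it.

Take $\Tt,Q,\delta,\BB,\PP$ as in (\ref{f:gen}) and (\ref{f:cc}), and let $G_0\subseteq\BB$ be the filter given by $z$. As $z^\#$ exists, we can choose $\langle G_n\rangle_{n\geq 1}$ generic over $L[z]=Q[G_0]$ for the remaining coordinates of $\PP$. Then $G=\langle G_n\rangle_{n<\om}$ is $\PP$-generic over $Q$. Let $x\geq_T z$ be the join of the generic reals. Since $Q|\delta\in L[z]$, we have $L[x]=Q[G]$. Since $\delta=\om_1^{L[z]}$ and $\PP$ is $\delta$-cc, we have $\om_1^{L[x]}=\delta$.

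Suppose that $M_1|\delta^{M_1}\in A^x_{\varphi,\zeta}$. Call $\Uu\in L[x]$ \emph{good} if it is a normal tree of length $\delta$ on $L[R]$ for some $R\in A^x_{\varphi,\zeta}$, it has no maximal proper initial segment, and $M(\Uu)=Q|\delta$. Good trees are maximal, and $\Tt$ is good. Goodness is definable over $Q[G]$ from $\zeta$ and $Q|\delta$, both of which belong to $Q$.

Fix a $\BB$-name $\tau\in Q$ with $\tau^{G_0}=\Tt$, and a condition $p\in G$ forcing that $\tau^{\dot G_0}$ is good. By density there is $m>0$ outside the support of $p$ with $p_0\in G_m$. Exchanging $G_0$ and $G_m$ gives a generic filter which still contains $p$ and still generates $Q[G]$. Therefore
\[ \Uu=\tau^{G_m} \]
is good. Let $R\in A^x_{\varphi,\zeta}$ be such that $\Uu$ is on $L[R]$.

No extender is used in both $\Tt$ and $\Uu$. Such an extender would be a subset of $Q$ lying in $Q[G_0]\cap Q[G_m]$, so it would belong to $Q$, contrary to (\ref{f:agree}).

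We check by induction that the pseudo-comparison of $M_1$ with $L[R]$ follows $\Tt$ and $\Uu$, apart from padding. Suppose that at some stage below $\delta$ it has built $\Tt\rest(\alpha+1)$ and $\Uu\rest(\beta+1)$, and let
\[ \lambda=\min\{\lh(E^\Tt_\alpha),\lh(E^\Uu_\beta)\}. \]
By (\ref{f:agree}), both current models agree with $Q$ below $\lambda$, and $Q$ has no extender at $\lambda$. By (\ref{f:agree}) again, the entry of $M^\Tt_\alpha$ at $\lambda$ is $E^\Tt_\alpha$ if $\lh(E^\Tt_\alpha)=\lambda$, and is empty otherwise; likewise for $M^\Uu_\beta$. At least one of these two entries is non-empty, so they differ by the previous paragraph. Thus the least disagreement is at $\lambda$, and each side either uses the next extender of its tree or waits.

At a limit stage below $\delta$, each side is either eventually constant or has built a short initial segment of its tree. In the latter case it takes the same branch as that tree, by (\ref{f:short}). So the process does not stop before stage $\delta$. By that stage at least one side has used $\delta$ many extenders, and so has built the whole of its tree, which is maximal. Hence the pseudo-comparison has length exactly $\delta=\om_1^{L[x]}$.
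\end{proof}

Infinitely many $m$ are suitable in the proof, and the last three paragraphs apply to any two of the trees $\tau^{G_m}$. So $A^x_{\varphi,\zeta}$ in fact has an infinite subset, containing $M_1|\delta^{M_1}$, in which every two distinct members give a pseudo-comparison of length $\om_1^{L[x]}$.

\medskip

For completeness we recall why (\ref{f:cc}) holds; the argument is essentially that of \cite{hjorth} and \cite{farah}. Work in $Q$. The conditions of $\BB$ are the infinitary formulas consistent with the extender axioms \cite[\S7.2]{outline}. These axioms prove
\begin{equation}\tag{$*$}
i_E(\vec\psi\,)_\kappa\ \rightarrow\ \bigvee_{\alpha<\kappa}\psi_\alpha
\end{equation}
whenever $E$ is a total extender on the sequence with critical point $\kappa$, $\nu(E)$ is a cardinal, $\vec\psi$ is a $\kappa$-sequence of formulas in $Q|\kappa$, and $i_E(\vec\psi\,)_\kappa\in Q|\nu(E)$.

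Let $\vec p=\langle p^\alpha\rangle_{\alpha<\delta}$ be a sequence in $\PP$. Since extenders on the sequence witness that $\delta$ is Woodin, there are such $E$ and $\kappa$ with $p^\alpha\in Q|\kappa$ for all $\alpha<\kappa$, and $i_E(\vec p\rest\kappa)_\kappa=p^\kappa\in Q|\nu(E)$. Put
\[ X_n=\{\alpha<\kappa : p^\alpha_n\text{ is incompatible with }p^\kappa_n\}. \]
If $\kappa\in i_E(X_n)$, apply $(*)$ with $\psi_\alpha=p^\alpha_n$ for $\alpha\in X_n$ and $\psi_\alpha$ false otherwise. This gives $p^\kappa_n\leq\bigvee_{\alpha\in X_n}p^\alpha_n$, which is absurd. So $\kappa\notin\bigcup_n i_E(X_n)=i_E(\bigcup_n X_n)$, and some $\alpha<\kappa$ lies in no $X_n$. Then $p^\alpha$ and $p^\kappa$ are compatible.

\end{document}
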